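\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rank}{rank}

\title{\textbf{Universality in arbitrarily dependent linear models:\\ convex estimators as mixtures of ridge regressions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

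\begin{document}
\maketitle

\begin{abstract}
Exact risk formulas for regularized estimators are usually derived for Gaussian designs and then extended to other designs, one dependence structure at a time. We give a necessary and sufficient condition for such an extension that makes no reference to how the design is generated. Suppose that the signal and the noise have independent symmetric entries. We prove that the risk of every strongly convex estimator with even separable loss and penalty is, up to an arbitrarily small error, a signed mixture of the risks of multi-response ridge regressions. The mixture does not depend on the design, and its mass is bounded independently of the dimension. For the elastic net, the approximation holds for every design matrix. For designs of bounded norm it also holds for first-order algorithms, and for the optimal value and prediction error of the Lasso at every positive tuning parameter. Hence two designs are interchangeable for all these procedures if and only if they are interchangeable for ridge regression, which is a question about resolvents. As an application we prove a Lindeberg--Feller theorem for estimators. It covers sums of independent random matrices with arbitrary mean and covariance, and requires neither independent rows nor independent columns. For block dependent designs it allows general covariances and blocks of size $o(n)$, and this size is optimal.
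\end{abstract}

\section{Introduction}

When the number of features $p$ is proportional to the number of samples $n$, the risk of a regularized estimator under a Gaussian design can often be computed exactly \cite{BM12}. These formulas remain accurate for many non-Gaussian designs, and a large literature seeks to explain why. Lahiry and Sur \cite{LS24} asked how much dependence the phenomenon tolerates. They proved universality for ridge regression, and for the Lasso with a large tuning parameter, when the rows are independent, sub-Gaussian, have diagonal covariance, and split into independent blocks of size $d=o((n/\log n)^{1/5})$. They left open general covariances and local dependence without blocks.

Results of this kind require a new argument for each class of designs, because the estimator is an implicit nonlinear function of the design. Ridge regression is the exception. Its risk is the trace of a resolvent, and random matrix theory controls such traces under very general dependence. In this paper we show that, for symmetric signals and noise, ridge regression is the only case that needs to be checked.

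Consider the linear model and the estimator
\begin{equation}\label{eq:model}
Y=X\beta_0+\xi,\qquad
\hat\beta\in\operatorname*{arg\,min}_{\beta}\ \sum_{j=1}^p f_j(\beta_j)+\sum_{i=1}^n f_{p+i}\big((X\beta-Y)_i\big),
\end{equation}
with $X\in\R^{n\times p}$ and even convex functions $f_a$. We use the scaling in which the standard Gaussian design has $N(0,1/n)$ entries and the entries of $\beta_0$ have order one. Let $\cR_X(D)$ be the risk of a multi-response ridge regression with coordinatewise weights $D$, defined in Section \ref{sec:ridge}. Informally, our main result is the following.

\medskip
\noindent\textit{Let the entries of $\beta_0$ and $\xi$ be independent and symmetric. For every $\eps>0$ there are a constant $c$ and a signed measure $\rho$, of size bounded independently of $n$ and $p$, such that}
\[
\Big|\frac{1}{n+p}\,\E\|\hat\beta-\beta_0\|^2-c-\int\cR_X(D)\,d\rho(D)\Big|\le\eps
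\]
\textit{simultaneously for all matrices $X$ for which the problem \eqref{eq:model} is strongly convex.}
\medskip

The design may be deterministic, sparse, heavy tailed or of large norm. It need not be delocalized, and no limiting spectrum or state evolution needs to exist. Thus the universality classes of convex estimators are exactly those of ridge regression.

The price of this generality is the symmetry assumption. It holds if the signal has arbitrary magnitudes and random signs, so our universality statements apply to most sign patterns. They apply to every fixed signal if the law of the design is invariant under sign changes of its columns. For other designs they do not contain the fixed-signal theorem of \cite{LS24}. Section \ref{sec:illus} shows that, in our generality, symmetry cannot be dropped.

\subsection{Outline of the results}
Section \ref{sec:examples} describes the designs that serve as applications. Section \ref{sec:prelim} contains the assumptions and Section \ref{sec:main} the results. Section \ref{sec:illus} illustrates the mechanism and its limits, and Section \ref{sec:lit} reviews earlier work. The theorems are proved in Section \ref{sec:proofs}. Section \ref{sec:disc} lists open questions, and the Appendix proves three auxiliary lemmas.

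\subsection{Notations}
Put $N=n+p$ and $[N]=\{1,\dots,N\}$. The first $p$ indices label features and the last $n$ label samples. We write $|\cdot|$ for Euclidean norms in a fixed dimension, and $\|\cdot\|$ for the Euclidean norm of a long vector or the operator norm of a matrix. An $N\times k$ array of data or coefficients is regarded as a vector, with rows $u_a\in\R^k$. The singular values of $Z$ are $s_i(Z)$, and $\|Z\|_{S_q}^q=\sum_i s_i(Z)^q$. A function $\psi$ is $\Lambda$-pseudo-Lipschitz if $|\psi(0)|\le\Lambda$ and $|\psi(x)-\psi(y)|\le\Lambda(1+|x|+|y|)|x-y|$. Constants $C$ may change from line to line. They never depend on $n$, $p$ or $X$.

\section{Examples of dependent designs}\label{sec:examples}
In this section $p/n$ is bounded above and below.

\subsection{Dependent cells and additive models}\label{ex:cells}
Partition the entries of a centered random matrix $W\in\R^{n\times p}$ into independent cells with at most $d$ entries each. Cells may have any shape, and the dependence within a cell is arbitrary. Assume that the variables $W_{ij}^2$ are uniformly integrable. Let
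\[
X=n^{-1/2}\,UWV,
\]
where $U$ and $V$ are deterministic square matrices of bounded norm. The model of \cite{LS24} has cells inside rows, $U=I$ and $V$ diagonal. A general $V$ gives the model of their first open problem, and a general $U$ correlates the samples.

Additive regression is a special case. Take $p_0$ independent uniform covariates and expand each component function in $d$ nonconstant trigonometric basis functions. Then $p=p_0d$, and the condition $d=o(n)$ says only that $p_0\to\infty$.

\subsection{Local dependence without blocks}\label{ex:local}
Let $X$ have independent rows distributed as $n^{-1/2}\Sigma^{1/2}w$, where $\|\Sigma\|$ is bounded and $w$ is centered and isotropic with bounded fourth moments of its entries. Suppose that there is a graph on $[p]$, with degrees less than $d$, such that disjoint sets of coordinates of $w$ joined by no edge are independent. This is the setting of the second open problem of \cite{LS24}.

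\subsection{Convolution and pooling designs}\label{ex:conv}
In system identification the design is the Toeplitz matrix $X_{ij}=n^{-1/2}w_{i-j}$, where the $w_l$ are i.i.d.\ with mean zero and variance one. A simple pooling design, with $n=p$, is $X=\Delta^{-1/2}\sum_{l\le\Delta}\Pi_l$, where the $\Pi_l$ are independent uniform permutation matrices. Neither design has independent rows or columns.

\section{Preliminaries}\label{sec:prelim}
\subsection{Assumptions}
We allow a fixed number $k$ of responses in \eqref{eq:model}. Thus $\beta_0\in\R^{p\times k}$, $\xi\in\R^{n\times k}$, and $f_a:\R^k\to\R$ acts on rows. The usual model has $k=1$. Put
\[
h=\begin{pmatrix}\beta_0\\-\xi\end{pmatrix},\qquad
u=\begin{pmatrix}\beta\\X\beta-Y\end{pmatrix},\qquad
\cL=\left\{\begin{pmatrix}v\\Xv\end{pmatrix}:v\in\R^{p\times k}\right\}.
\]
Then \eqref{eq:model} asks for the minimizer $\hat u$ of $F(u)=\sum_{a\in[N]}f_a(u_a)$ over $u\in h+\cL$. We study the statistics
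\begin{equation}\label{eq:stat}
S(X)=\frac1N\sum_{a=1}^N\psi_a(\hat u_a,h_a).
\end{equation}
They include the estimation error, the in-sample prediction error, the optimal value, and Lipschitz averages of the coefficients or residuals. Fix $\Lambda\ge1$.

\begin{assumption}\label{as:1}
The rows $h_a$ are independent of each other and of $X$. Each $h_a$ has the same law as $-h_a$, and $\sum_a\E|h_a|^3\le\Lambda N$.
\end{assumption}

\begin{assumption}\label{as:2}
Each $f_a$ is convex and even, with $f_a(0)=0$. All $f_a$ and $\psi_a$ are $\Lambda$-pseudo-Lipschitz.
\end{assumption}

\begin{assumption}\label{as:3}
The function $F(u)-\|u\|^2/(2\Lambda)$ is convex on every translate of $\cL$.
\end{assumption}

\begin{remark}
If $\beta_0$ is replaced by $J\beta_0$ and $X$ by $XJ$, for a diagonal sign matrix $J$, then $Y$ is unchanged and $\hat\beta$ becomes $J\hat\beta$. So if the law of $X$ is invariant under all such $J$ and the $\psi_a$ are even, a fixed signal gives the same law of $S(X)$ as its randomly signed version.
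\end{remark}

\subsection{Choice of penalty function}
Assumption \ref{as:3} holds, for a suitable $\Lambda$, in three situations.
\begin{enumerate}
\item The loss and the penalty are strongly convex, as for the elastic net. Then $X$ is arbitrary.
\item The penalty is strongly convex and $\|X\|$ is bounded. Then the loss may be the Huber or absolute loss.
\item The loss is strongly convex and $X^\top X\succeq cI$. This includes the Lasso for well-conditioned designs.
\end{enumerate}
The Lasso with $p>n$ is treated separately in Theorem \ref{thm:lasso}.

\subsection{Ridge risks}\label{sec:ridge}
Let $\cD_m$ be the set of matrices $D=\bigoplus_{a\in[N]}D_a$ with symmetric $m\times m$ blocks satisfying $\frac12I\preceq D_a\preceq2I$. Write $D=D_{\rm c}\oplus D_{\rm r}$ for the feature and sample parts. With $\bX=X\otimes I_m$, define
\begin{equation}\label{eq:ridge}
\cR_X(D)=\frac1N\tr\Big[(D_{\rm c}+\bX^\top D_{\rm r}\bX)^{-1}(I+\bX^\top\bX)\Big].
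\end{equation}
Let $Q=\binom{I}{X}(I+X^\top X)^{-1/2}$. This is an isometry, and $P=QQ^\top$ is the orthogonal projection of $\R^N$ onto the graph of $X$. With $\mathbf Q=Q\otimes I_m$,
\begin{equation}\label{eq:ridgeQ}
\cR_X(D)=N^{-1}\tr(\mathbf Q^\top D\mathbf Q)^{-1}\in[0,2m].
\end{equation}
To interpret this, take $m$ responses, $h_a\sim N(0,D_a^{-1})$ and $f_a(u)=u^\top D_au/2$. Then $\hat\beta$ is a generalized ridge estimator, and
\begin{equation}\label{eq:ridgeest}
\hat u-h=-\mathbf Q(\mathbf Q^\top D\mathbf Q)^{-1}\mathbf Q^\top Dh,\qquad
\cR_X(D)=N^{-1}\E\big[\|\hat\beta-\beta_0\|^2+\|X(\hat\beta-\beta_0)\|^2\big].
\end{equation}

\section{Main result}\label{sec:main}

\begin{definition}\label{def:mix}
A statistic $S(X)$ is a \emph{ridge mixture} on a class of designs if the following holds. For every $\eps>0$ there are $m$ and $C$, depending only on $\eps$ and the constants in the assumptions, together with a number $c$ and a finitely supported signed measure $\rho$ on $\cD_m$, such that $|c|+|\rho|(\cD_m)\le C$ and
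\begin{equation}\label{eq:mix}
\E\,\Big|S(X)-c-\int\cR_X(D)\,d\rho(D)\Big|\le\eps+\frac{C}{\sqrt N}
\end{equation}
for every deterministic $X$ in the class. The pair $(c,\rho)$ may depend on $n$, $p$, the procedure, the test functions and the law of $h$, but not on $X$.
\end{definition}

\begin{theorem}\label{thm:main}
Under Assumptions \ref{as:1} and \ref{as:2}, the statistic \eqref{eq:stat} is a ridge mixture on the class of all designs satisfying Assumption \ref{as:3}. Moreover, $(c,\rho)$ can be chosen so that $|\E S(X)-c-\int\cR_X\,d\rho|\le\eps$ on this class, for all $n$ and $p$.
\end{theorem}

The next theorem removes strong convexity for the Lasso. Part (a) needs no restricted eigenvalue condition.

\begin{theorem}\label{thm:lasso}
Let $k=1$, fix $\lambda>0$, and suppose Assumption \ref{as:1} holds. Let $\hat\beta$ be any minimizer of $\frac12\|Y-X\beta\|^2+\lambda\|\beta\|_1$.
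\begin{enumerate}
\item[(a)] The optimal value, $\|X(\hat\beta-\beta_0)\|^2$ and $\|\hat\beta\|_1$, each divided by $N$, are ridge mixtures on $\{X:\|X\|\le\Lambda\}$.
\item[(b)] Suppose also that $\|Xv\|\ge\|v\|/\Lambda$ for all $s$-sparse $v$. Then every statistic \eqref{eq:stat} with $\Lambda$-pseudo-Lipschitz $\psi_a$ satisfies \eqref{eq:mix}, with the expectation restricted to the event $\{2\Lambda^2\|Y\|^2\le\lambda^2s\}$.
\end{enumerate}
\end{theorem}

If $s$ is proportional to $N$ and $\lambda$ exceeds a constant, the event in (b) has probability tending to one. This is the regime of tuning parameters considered in \cite{LS24}.

Both theorems are deduced from a statement about algorithms, which need not come from convex problems. A \emph{program} of length $T$ starts from the columns $x^1,\dots,x^k\in\R^N$ of $h$ and computes
\begin{equation}\label{eq:prog}
x^t=M_t\,\phi_t(x^1,\dots,x^{t-1}),\qquad k<t\le T.
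\end{equation}
Here $M_t\in\{I,P\}$, and coordinate $a$ of $\phi_t(\cdots)$ is $\phi_{t,a}(x^1_a,\dots,x^{t-1}_a)$ for an odd $\Lambda$-Lipschitz function $\phi_{t,a}$.

\begin{theorem}\label{thm:alg}
Fix $T$, suppose Assumption \ref{as:1} holds, and let the $\psi_a$ be $\Lambda$-pseudo-Lipschitz. For every program, $N^{-1}\sum_a\psi_a(x_a^1,\dots,x_a^T)$ is a ridge mixture on the class of all designs. On $\{X:\|X\|\le\Lambda\}$ one may also allow the steps $M_t=\big(\begin{smallmatrix}0&X^\top\\X&0\end{smallmatrix}\big)$.
\end{theorem}

We now turn to universality. Consider sequences of random designs with $N\to\infty$. A sequence of statistics is \emph{admissible} for such a design if one of the three theorems covers it, with constants independent of $n$, and the conditions on the design hold with probability tending to one. In Theorem \ref{thm:lasso}(b) we require the same of the stated event. Call $X$ and $X'$ \emph{ridge equivalent} if they have the same dimensions and, for every $m$,
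\[
\sup_{D\in\cD_m}\E\,|\cR_X(D)-\cR_{X'}(D)|\longrightarrow0 .
\]

\begin{corollary}\label{cor:iff}
Two sequences of designs $X,X'$ of the same dimensions are ridge equivalent if and only if $S(X)-S(X')\to0$ in probability for every statistic admissible for both. In particular, this holds if $\rank(X-X')=o(N)$ or $\|X-X'\|_{S_2}^2=o(N)$ in probability.
\end{corollary}

Ridge equivalence can be checked by short resolvent calculations. The following theorem is our main application.

\begin{theorem}\label{thm:lind}
Let $X=X_0+\sum_lZ_l$ be a finite sum, where $X_0$ is any deterministic matrix and the $Z_l$ are independent centered random matrices with $\sum_l\E\|Z_l\|_{S_2}^2=O(N)$. Let $G$ be the Gaussian matrix whose entries have the same means and covariances as those of $X$. Suppose that
\begin{equation}\label{eq:lind}
L(\eta):=\frac1N\sum_l\E\sum_is_i(Z_l)^2\,\mathbf 1\{s_i(Z_l)>\eta\}\longrightarrow0\qquad\text{for every }\eta>0 .
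\end{equation}
\begin{enumerate}
\item[(a)] For every statistic admissible for $X$ and $G$, the bounded Lipschitz distance between the laws of $S(X)$ and $S(G)$ tends to zero.
\item[(b)] If the covariance matrix of the entries has operator norm $o(N)$, then $X$ and $G$ are ridge equivalent.
\end{enumerate}
Conversely, suppose that $X_0=0$, that $\max_l(\|\E Z_lZ_l^\top\|+\|\E Z_l^\top Z_l\|)\to0$, and that $\E\|X\|_{S_6}^6+\E\|G\|_{S_6}^6=O(N)$. Then the conclusion of (a) implies \eqref{eq:lind}.
\end{theorem}

Condition \eqref{eq:lind} holds whenever $\max_l\|Z_l\|$ is bounded by a deterministic sequence tending to zero, however slowly. For independent rows, a different resolvent calculation applies.

\begin{corollary}\label{cor:rows}
Let $p=O(n)$ and let $X$ have independent rows $n^{-1/2}x_i$. Suppose that the matrices $\Sigma_i=\E x_ix_i^\top$ have bounded norm and that $\max_i\sup_{\|A\|\le1}\E|x_i^\top Ax_i-\tr A\Sigma_i|=o(n)$. Then $X$ is ridge equivalent to the design with independent $N(0,\Sigma_i/n)$ rows.
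\end{corollary}

\begin{corollary}\label{cor:ex}
The following designs are ridge equivalent to the Gaussian design with the same covariance: that of Section \ref{ex:cells} if $d=o(n)$, that of Section \ref{ex:local} if $d=o(\sqrt n)$, and the Toeplitz design. If $\Delta\to\infty$, the pooling design is ridge equivalent to the design with i.i.d.\ $N(0,1/n)$ entries.
\end{corollary}

For symmetric signals and noise, this answers both questions of \cite{LS24}. It also shows that the i.i.d.\ Gaussian risk of the elastic net is valid in the additive model as soon as the number of covariates diverges.

\section{Illustration}\label{sec:illus}
\subsection{The mechanism}
Let $g$ be a standard Gaussian vector, let $x=Pg$, and let $B$ be a diagonal matrix of independent random signs. Then
\[
\frac1N\sum_a\E x_a^4=\frac3N\sum_aP_{aa}^2=\frac3N\,\E\tr(BPBP).
\]
By \eqref{eq:ridgeQ}, $N^{-1}\tr(BPBP)$ is the coefficient of $t^2$ in $\cR_X(I+tB)$. A finite difference in $t$ therefore expresses this nonlinear statistic through ridge risks, uniformly in $X$. The general proof follows this pattern.

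\subsection{Blocks of proportional size}
Split each row of $\sqrt nX$ into a fixed number $M$ of equal blocks. Fill them with independent signs, and multiply each block by an independent variable equal to $0$ or $\sqrt2$ with equal probability. The rows are isotropic and sub-Gaussian, and their squared norms have variance $p^2/M$. If $p/n\to\kappa>0$ and $G$ is the i.i.d.\ Gaussian design, then
\[
n^{-1}\big(\E\|X\|_{S_4}^4-\E\|G\|_{S_4}^4\big)\to\kappa^2/M .
\]
Both normalized sixth moments are bounded, so ridge equivalence would force this limit to vanish (see the end of the proof of Theorem \ref{thm:lind}). Hence $d=o(n)$ is optimal in Corollary \ref{cor:ex}.

\subsection{A fixed signal}
Let $n=p$ and $X=r\mathbf 1^\top/n$, where $r$ has i.i.d.\ Rademacher or standard Gaussian entries. These two designs have the same covariance, have norm tending to one, satisfy \eqref{eq:lind}, and are ridge equivalent. Take $\beta_0=\mathbf 1$ and $\xi=0$, and minimize $\|Y-X\beta\|_1+\|\beta\|^2$. The solution is $t\mathbf 1$ with $t=\min\{1,\|r\|_1/(2n)\}$. This tends to $1/2$ in the first case and to $1/\sqrt{2\pi}$ in the second. Thus Theorems \ref{thm:main} and \ref{thm:lind} are false without symmetry.

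\section{Related Literature}\label{sec:lit}
Universality for independent entries was developed in \cite{KM11,BLM15,HS23}, among others. For independent rows with dependent coordinates, see \cite{MS22,LS24,TI24}. A non-Gaussian surrogate for convex risk minimization with independent samples is studied in \cite{ZLTL26}. Dependence between samples is treated in \cite{MHA25} for logistic regression, in \cite{MH24} for ridge regression, and in \cite{MP26} for the Lasso in a sparse regime. These works give sufficient conditions for particular classes of designs, and many of them allow fixed signals.

The closest work is that of Dudeja, Sen and Lu \cite{DSL22} and of Wang, Zhong and Fan \cite{WZF22}. The former prove universality of strongly convex regularized least squares for bounded designs with random column signs. They assume that the spectrum converges and that every power of $X^\top X$ is entrywise within $p^{-1/2+o(1)}$ of a scalar matrix. They allow penalties that are not even. The latter treat message passing for generalized Wigner matrices and for delocalized matrices invariant under signed permutations. Gorini, Jones, Kunisky and Pesenti \cite{GJKP26} describe first-order methods with polynomial nonlinearities through the traffic distribution of Male \cite{Mal11}. Our theorems require no delocalization or limiting distribution, and their criterion is also necessary.

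From this line of work and from \cite{BLM15} we take the strategy of approximating an estimator by an algorithm, and an algorithm by tree polynomials. Graph sums and parity arguments for random signs are standard there and in traffic theory. The cyclic block matrix in Lemma \ref{lem:word} is a form of the usual linearization trick. To our knowledge, the new ingredients are the ridge representation itself, a polynomial approximation that is uniform over all matrices (Lemma \ref{lem:poly}), and the Lasso estimate of Lemma \ref{lem:lasso}.

Theorem \ref{thm:lind} is an analogue for estimators of the spectral universality principle of Brailovskaya and van Handel \cite{BvH24}. Its resolvent step is Lindeberg's method, as in \cite{Cha06}. The hypothesis and the row replacement in Corollary \ref{cor:rows} are familiar from the Marchenko--Pastur theorem of Bai and Zhou \cite{BZ08}.

\section{Proofs}\label{sec:proofs}
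We approximate a program by a polynomial program in a Gaussian vector. By symmetry, the expectation of a polynomial statistic involves only graphs with even degrees. An Euler circuit turns each such graph into a trace, and each trace is a Taylor coefficient of a ridge risk.

We use the following Gaussian inequalities \cite{Pis86}. If $g$ is standard Gaussian and $\Phi$ is locally Lipschitz with gradient of polynomial growth, then
\begin{equation}\label{eq:gauss}
\Var\Phi(g)\le\E\|\nabla\Phi\|^2,\qquad
\E|\Phi-\E\Phi|^q\le(2\sqrt q)^q\,\E\|\nabla\Phi\|^q\quad(q\ge2).
\end{equation}
If $\Phi$ is $L$-Lipschitz, then $\mathbb P(|\Phi-\E\Phi|>t)\le2e^{-ct^2/L^2}$ for a universal $c>0$.

We also use a consequence of Cauchy--Schwarz. If two arrays satisfy $\E\|y\|^2\le CN$ and $\E\|y-y'\|^2\le\delta^2N$ with $\delta\le1$, then for uniformly pseudo-Lipschitz $\psi_a$,
\begin{equation}\label{eq:cs}
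\E\Big|\frac1N\sum_a\big(\psi_a(y_a)-\psi_a(y'_a)\big)\Big|\le C\delta .
\end{equation}

\subsection{Polynomial approximation}
The next two lemmas are proved in the Appendix.

\begin{lemma}\label{lem:input}
Under Assumption \ref{as:1}, for every $\delta>0$ there is $L=L(\delta,k,\Lambda)$ with the following property. On an extension of the probability space, there are a standard Gaussian $g\in\R^N$ and smooth odd maps $\chi_a:\R\to\R^k$ such that $|\chi_a|+|\chi_a'|+|\chi_a''|\le L$ and $\sum_a\E|h_a-\chi_a(g_a)|^2\le\delta N$.
\end{lemma}

\begin{lemma}\label{lem:weight}
Given $s$, $L$ and $\delta>0$, there is a finite set of polynomials on $\R^s$ with the following property. If $\phi$ is an odd or even $C^2$ function with $|\phi|+|\nabla\phi|+|\nabla^2\phi|\le L(1+|y|^2)$, then some $\pi$ in the set has the same parity and satisfies
\[
|\phi-\pi|(y)+|\nabla\phi-\nabla\pi|(y)\le\delta\exp(|y|^{3/2})\qquad\text{for all }y .
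\]
\end{lemma}

A \emph{Gaussian program} has $x^0=g$ and $x^t=M_t\phi_t(x^0,\dots,x^{t-1})$, with $M_t\in\{I,P\}$ and odd coordinate maps $\phi_{t,a}$. We call it \emph{smooth} if the first and second derivatives of these maps are bounded by a constant $L$. For a map $x:\R^N\to\R^N$ with Jacobian $\nabla x$, put
\[
|x|_q=\Big(\frac1N\sum_a\E|x_a(g)|^q\Big)^{1/q},\qquad
[x]_q=\Big(\frac1N\,\E\|\nabla x(g)\|_{S_q}^q\Big)^{1/q}.
\]
Both increase with $q$. Odd maps have mean zero. Also, for $q\ge2$, Jensen's inequality shows that the sum of the $q$-th powers of the row norms of a matrix is at most the $q$-th power of its $S_q$ norm. Hence \eqref{eq:gauss} gives
\begin{equation}\label{eq:poincare}
|x|_q\le2\sqrt q\,[x]_q\qquad\text{for odd }x .
\end{equation}
This inequality replaces the delocalization assumptions of earlier work: it controls all coordinate moments by a norm on which $P$ acts as a contraction.

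\begin{lemma}\label{lem:poly}
Given a smooth Gaussian program of length $T$, $q\ge2$ and $\delta>0$, there is a Gaussian program $\tilde x$, with the same matrices $M_t$ and odd polynomial maps, such that $[x^t-\tilde x^t]_q\le\delta$ for all $t\le T$ and all $X$. The polynomials do not depend on $X$. Their degrees and coefficients are bounded in terms of $T,L,q,\delta$.
\end{lemma}

\begin{proof}
By the chain rule, $\|\nabla x^t\|\le C$ everywhere. Each $x_a^t$ is therefore an odd Lipschitz function of $g$, and Gaussian concentration gives
\begin{equation}\label{eq:tails}
\E\exp\big(q\,|(x_a^0,\dots,x_a^T)|^{3/2}\big)\le C_q\qquad\text{for all $a$ and $q$.}
\end{equation}
We prove the lemma for all $q$ and $\delta$ by induction on $T$, starting from $\tilde x^0=g$. Write $y=(x^0,\dots,x^{T-1})$ and $\phi=\phi_T$. Choose odd polynomials $\pi_a$ for the functions $\phi_{T,a}$ by Lemma \ref{lem:weight}, with tolerance $\delta'$. Since
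\[
\nabla\big(\phi(y)-\pi(y)\big)=\sum_{t<T}\diag\big(\partial_t(\phi-\pi)(y)\big)\,\nabla x^t ,
\]
\eqref{eq:tails} gives $[\phi(y)-\pi(y)]_q\le C_q\delta'$. Fix $\delta'$ so that this is at most $\delta/2$. Let $r\ge1$ bound the degrees of the $\pi_a$.

By induction, choose $\tilde y$ with $[x^t-\tilde x^t]_{2rq}\le\delta''\le\min(1,\delta)$ for $t<T$. By \eqref{eq:poincare} and \eqref{eq:tails}, $|x^t-\tilde x^t|_{2rq}\le C\delta''$ and $|\tilde x^t|_{2rq}\le C$, where $C$ does not depend on $\delta''$. We have
\[
\nabla\big(\pi(y)-\pi(\tilde y)\big)=\sum_{t<T}\Big\{\diag\big(\partial_t\pi(y)-\partial_t\pi(\tilde y)\big)\nabla x^t+\diag\big(\partial_t\pi(\tilde y)\big)\nabla(x^t-\tilde x^t)\Big\}.
\]
Moreover,
\[
|\partial_t\pi_a(y_a)-\partial_t\pi_a(\tilde y_a)|\le C(1+|y_a|+|\tilde y_a|)^r|y_a-\tilde y_a|,\qquad
|\partial_t\pi_a(\tilde y_a)|\le C(1+|\tilde y_a|)^r.
\]
H\"older's inequality, for expectations and for Schatten norms, now yields $[\pi(y)-\pi(\tilde y)]_q\le C\delta''$. Choose $\delta''$ so that this is at most $\delta/2$, and put $\tilde x^T=M_T\pi(\tilde y)$. Multiplication by $M_T$ does not increase $[\,\cdot\,]_q$, which completes the induction.
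\end{proof}

\subsection{From polynomials to ridge risks}
A \emph{word} of length $r$ is a function of $X$ of the form $N^{-1}\tr(B_1PB_2P\cdots B_rP)$, where the $B_l$ are fixed diagonal matrices with entries in $[-1,1]$.

\begin{lemma}\label{lem:euler}
Let $\tilde x$ be a Gaussian program of length $T$ with odd polynomial maps, and let the $\pi_a$ be even polynomials. Then $N^{-1}\sum_a\E\,\pi_a(\tilde x^0_a,\dots,\tilde x^T_a)$ is a constant plus a finite linear combination of words. The constant, the lengths, and the sum of the absolute values of the coefficients are bounded in terms of $T$ and the degrees and coefficients of the polynomials.
\end{lemma}

\begin{proof}
Consider a rooted tree with vertex set $V$, root $o$, weights $c_v:[N]\to[-1,1]$ and exponents $m_v\ge0$. Associate to it the vector
\[
a\longmapsto\sum_{i:V\to[N],\ i_o=a}\ \prod_{v\in V}c_v(i_v)\,g_{i_v}^{m_v}\prod_{\text{edges }uv}P_{i_ui_v}.
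\]
We claim that each $\tilde x^t$ is a bounded linear combination of boundedly many such vectors, from trees of bounded size and with bounded exponents, in which $\deg v+m_v$ is odd at the root and even elsewhere. This holds for $g$. A coordinatewise product glues trees at their roots, and an odd number of factors leaves the root odd. Coefficients depending on $a$ are absorbed into $c_o$. Multiplication by $P$ attaches a new root, which is odd, and makes the old root even. This proves the claim.

Applying the even polynomials $\pi_a$ gives trees in which $\deg v+m_v$ is even at every vertex. Average over $a$ and take expectations. By Wick's formula, $\E\prod_vg_{i_v}^{m_v}$ is a sum over pairings of the Gaussian factors, and each pair forces two indices to agree. For a given pairing, merge the corresponding vertices and multiply their weights. Every merged vertex carries an even number of Gaussian factors, so it has even degree, with loops counted twice. We obtain boundedly many terms
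\[
\frac1N\sum_{i:V(H)\to[N]}\ \prod_vc_v(i_v)\prod_{\text{edges }uv}P_{i_ui_v},
\]
where $H$ is a connected multigraph with even degrees.

If $H$ has no edges, the term is a constant. Otherwise let $v_1,\dots,v_r,v_1$ be an Euler circuit of $H$. Put $b_l=c_{v_l}$ if step $l$ is the first visit to $v_l$, and $b_l=1$ otherwise. With $j_{r+1}=j_1$, the term equals
\[
\frac1N\sum_{j_1,\dots,j_r}\ \prod_{l=1}^rb_l(j_l)P_{j_lj_{l+1}}\prod_{(l,l')}\mathbf 1\{j_l=j_{l'}\},
\]
where $(l,l')$ ranges over consecutive visits to the same vertex. For each such pair, take an independent uniform $\sigma\in\{\pm1\}^N$ and use $\mathbf 1\{j_l=j_{l'}\}=\E\,\sigma(j_l)\sigma(j_{l'})$. Absorbing the signs into $b_l$ and $b_{l'}$ expresses the term as an average of words of length $r$.
\end{proof}

\begin{lemma}\label{lem:word}
For every word of length $r\ge3$ and every $\delta>0$, there is a finitely supported signed measure $\rho$ on $\cD_r$, of total variation at most $C(r,\delta)$, such that the word differs from $\int\cR_X\,d\rho$ by at most $\delta$ for every $X$.
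\end{lemma}

\begin{proof}
Let $E_l$ be the $r\times r$ adjacency matrix of the edge $\{l,l+1\}$ of the $r$-cycle. For $\tau\in\{\pm1\}^r$, put $\mathbf B_\tau=\frac12\sum_l\tau_lB_l\otimes E_l$. This matrix has $N$ symmetric diagonal blocks and norm at most one. For $|t|\le\frac12$ we have $I+t\mathbf B_\tau\in\cD_r$, and \eqref{eq:ridgeQ} gives
\[
\cR_X(I+t\mathbf B_\tau)=\sum_{s\ge0}(-t)^sa_s(\tau),\qquad
a_s(\tau)=N^{-1}\tr(\mathbf Q^\top\mathbf B_\tau\mathbf Q)^s,\qquad|a_s(\tau)|\le r.
\]
The derivative of order $r+1$ in $t$ is bounded by a constant depending only on $r$. So the $r$-th forward difference at $0$ with step $\eta\le1/(2r)$, divided by $r!(-\eta)^r$, equals $a_r(\tau)$ up to an error $C_r\eta$. Next,
\[
a_r(\tau)=2^{-r}\sum_{l_1,\dots,l_r}\tau_{l_1}\cdots\tau_{l_r}\,\tr(E_{l_1}\cdots E_{l_r})\,N^{-1}\tr(B_{l_1}P\cdots B_{l_r}P).
\]
Multiply by $\tau_1\cdots\tau_r$ and average over $\tau$. Only permutations $(l_1,\dots,l_r)$ of $(1,\dots,r)$ survive. The factor $\tr(E_{l_1}\cdots E_{l_r})$ counts closed walks that use these edges in this order. It equals one for the $2r$ rotations and reflections of $(1,\dots,r)$, and zero for other permutations. These $2r$ orders give the same word, by cyclicity and transposition. Thus the average is $2r\,2^{-r}$ times the word. Taking $\eta$ small proves the lemma.
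\end{proof}

Since $P^2=P$, shorter words can be lengthened by inserting $B_l=I$. Replacing each block $D_a$ by $D_a\oplus I_{m-r}$ adds the constant $(m-r)p/N$ to $\cR_X(D)$. We may therefore use the same number $m$ of responses for all words of bounded length.

\begin{proof}[Proof of Theorem \ref{thm:alg}]
First let all $M_t\in\{I,P\}$. The program is a Lipschitz function of $h$ that vanishes at zero, with constant depending only on $T$ and $\Lambda$. By Lemma \ref{lem:input} and \eqref{eq:cs}, we may replace $h_a$ by $\chi_a(g_a)$ at an arbitrarily small cost in $L^1$.

Next convolve each $\phi_{t,a}$ and $\psi_a$ with an even smooth probability density supported in a ball of radius $\eta$. This preserves oddness and the Lipschitz constants of the $\phi_{t,a}$, and changes them by at most $\Lambda\eta$. It changes $\psi_a(y)$ by at most $C\eta(1+|y|)$. The statistic thus changes by $O(\eta)$ in $L^1$. We now have a smooth Gaussian program, with test functions obeying the growth bound of Lemma \ref{lem:weight}. Call its statistic $S^g$.

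The Jacobians of the program are bounded and $|\nabla\psi_a(y)|\le C(1+|y|)$. Hence $\E\|\nabla S^g\|^2\le C/N$, and \eqref{eq:gauss} gives $\E|S^g-\E S^g|\le C/\sqrt N$.

It remains to approximate $\E S^g$. The program is odd in $g$, so we may replace $\psi_a$ by its even part. By Lemma \ref{lem:weight} and \eqref{eq:tails}, we may then replace it by an even polynomial, with arbitrarily small error. With these polynomials fixed, Lemma \ref{lem:poly} for large $q$, together with \eqref{eq:poincare} and H\"older's inequality, lets us replace the program by a polynomial one. Lemmas \ref{lem:euler} and \ref{lem:word} then give $c$ and $\rho$. None of these choices depends on $X$, and all bounds depend only on $\eps,k,T,\Lambda$. The term $C/\sqrt N$ arose only from fluctuations, so it is absent from the bound on the expectation of the statistic.

Finally, suppose $\|X\|\le\Lambda$. The blocks of $P$ include $P_{11}=(I+X^\top X)^{-1}$ and $P_{21}=P_{12}^\top=XP_{11}$. Therefore
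\[
X=P_{21}\sum_{s\ge0}(I-P_{11})^s,\qquad\|I-P_{11}\|\le\frac{\Lambda^2}{1+\Lambda^2}.
\]
Restriction to the feature or sample coordinates is an odd coordinatewise map. Truncating the series therefore approximates multiplication by $X$ or $X^\top$, in operator norm, by a program of bounded length using only $I$ and $P$. Apply \eqref{eq:cs} once more.
\end{proof}

\subsection{Convex estimators}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Each $f_a$ is nonnegative and $F(h)\le C(N+\|h\|^2)$. Assumption \ref{as:3} gives $\|\hat u-h\|^2\le2\Lambda F(h)$, so $\|\hat u\|^2\le C(N+\|h\|^2)$. For $0<\gamma<1$ define
\[
f_a^\gamma(u)=\min_v\Big\{f_a(v)+\frac{|u-v|^2}{2\gamma}\Big\}+\frac\gamma2|u|^2 .
\]
This function is even and $\gamma$-strongly convex, and its gradient is odd and $(\gamma+\gamma^{-1})$-Lipschitz. The subgradients of $f_a$ at $u$ have norm at most $\Lambda(1+2|u|)$, so $|f_a^\gamma-f_a|(u)\le C\gamma(1+|u|^2)$. Let $u^\gamma$ minimize $F^\gamma=\sum_af_a^\gamma$ over $h+\cL$. Since $F^\gamma(u^\gamma)\le F^\gamma(\hat u)$,
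\[
\frac{\|u^\gamma-\hat u\|^2}{2\Lambda}\le F(u^\gamma)-F(\hat u)\le C\gamma\big(N+\|\hat u\|^2+\|u^\gamma-\hat u\|^2\big).
\]
For small $\gamma$, this gives $\|u^\gamma-\hat u\|^2\le C\gamma(N+\|h\|^2)$.

Put $\eta=(\gamma+\gamma^{-1})^{-1}$ and consider projected gradient descent,
\[
z^0=0,\qquad z^{t+1}=P\big(z^t-\eta\nabla F^\gamma(h+z^t)\big).
\]
This iteration is a contraction with factor $1-\eta\gamma$ and fixed point $u^\gamma-h$. Hence $\|h+z^t-u^\gamma\|^2\le C(1-\eta\gamma)^{2t}(N+\|h\|^2)$. Computed column by column, it is a program. Choose $\gamma$ small and then $t$ large, and apply \eqref{eq:cs} and Theorem \ref{thm:alg}. The bound on $\E S(X)$ follows from the corresponding statement in the proof of that theorem.
\end{proof}

For the Lasso, write
\[
\ell(\beta)=\tfrac12\|Y-X\beta\|^2+\lambda\|\beta\|_1,\qquad V_\gamma=\min_\beta\big\{\ell(\beta)+\tfrac\gamma2\|\beta\|^2\big\}.
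\]
Let $b_\gamma$ be the minimizer for $\gamma>0$, and let $b$ be a Lasso solution. No bound on $\|b\|$ is available in general. The following lemma, proved in the Appendix, does without one.

\begin{lemma}\label{lem:lasso}
Under Assumption \ref{as:1}, for every $\eps>0$ there are $\gamma>0$ and $C$, depending only on $\eps,\Lambda,\lambda$, such that $\E(V_\gamma-V_0)\le\eps N+C$ whenever $\|X\|\le\Lambda$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:lasso}]
Theorem \ref{thm:main} applies to $b_\gamma$. Optimality of $b$ gives
\[
\tfrac12\|X(b_\gamma-b)\|^2\le\ell(b_\gamma)-\ell(b)\le V_\gamma-V_0 .
\]
Both residuals have norm at most $\|Y\|$. By Lemma \ref{lem:lasso} and \eqref{eq:cs}, the normalized optimal value, prediction error and residual sum of squares of the Lasso are ridge mixtures. The identity $\lambda\|b\|_1=V_0-\frac12\|Y-Xb\|^2$ completes (a).

On the support of $b$ or $b_\gamma$, the corresponding residual $w$ satisfies $|(X^\top w)_j|\ge\lambda$. Each support therefore has at most $\Lambda^2\|Y\|^2/\lambda^2$ elements, which is at most $s/2$ on the event in (b). On that event, $\|b-b_\gamma\|\le\Lambda\|X(b-b_\gamma)\|$ and $\|b\|,\|b_\gamma\|\le2\Lambda\|Y\|$. Lemma \ref{lem:lasso} and \eqref{eq:cs} give (b).
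\end{proof}

\subsection{Universality}
Let
\[
K=\begin{pmatrix}D_{\rm c}&\bX^\top\\\bX&-D_{\rm r}^{-1}\end{pmatrix}.
\]
The symmetric part of $(I\oplus-I)K$ is at least $I/2$, so $\|K^{-1}\|\le2$ for every $X$. The Schur complement formula gives
\[
N\cR_X(D)=\tr\big[(I\oplus D_{\rm r}^{-2})K^{-1}\big]+\tr D_{\rm r}^{-1}.
\]
The resolvent identity and H\"older's inequality now imply, with constants depending only on $m$,
\begin{gather}
|\cR_X(D)-\cR_{X'}(D)|\le C\min\Big\{\frac{\rank(X-X')}N,\ \frac{\|X-X'\|_{S_2}}{\sqrt N}\Big\},\label{eq:stable}\\
\Big|\frac{d^j}{dt^j}\cR_{X+tZ}(D)\Big|\le\frac{C\|Z\|_{S_j}^j}N\le C\Big(\frac{\|Z\|_{S_3}^3}N\Big)^{j/3},\qquad j=1,2,3.\label{eq:deriv}
\end{gather}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
Suppose the designs are ridge equivalent. Then $\E|\int(\cR_X-\cR_{X'})\,d\rho|\to0$ for the measures $\rho$ in \eqref{eq:mix}. Condition on the designs, apply \eqref{eq:mix} to both, and let $N\to\infty$ and then $\eps\to0$.

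Conversely, take any sequence $D\in\cD_m$. The ridge problem \eqref{eq:ridgeest} with $S=\|\hat u-h\|^2/N$ is admissible for every design. Given $X$, the statistic $S$ has mean $\cR_X(D)$ and variance $O(1/N)$, because $NS$ is a Gaussian quadratic form with a matrix of bounded norm. Hence $\cR_X(D)-\cR_{X'}(D)\to0$ in probability, and in $L^1$ by boundedness. The sequence $D$ was arbitrary, so the designs are ridge equivalent. The last assertion follows from \eqref{eq:stable}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lind}]
Let $\Gamma$ be a centered Gaussian matrix with the covariance of a centered matrix $Z$, and let $\tilde Z$ be an independent copy of $Z$. Wick's formula gives
\[
\E\|\Gamma\|_{S_4}^4=\tr(\E ZZ^\top)^2+\tr(\E Z^\top Z)^2+\E\tr(Z\tilde Z^\top)^2.
\]
The last term is at most $\E\|Z\tilde Z^\top\|_{S_2}^2=\tr(\E Z^\top Z)^2$. Thus
\begin{equation}\label{eq:wick}
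\E\|\Gamma\|_{S_4}^4\le3\max\big\{\|\E ZZ^\top\|,\|\E Z^\top Z\|\big\}\,\E\|Z\|_{S_2}^2 .
\end{equation}

Split the singular value decomposition of $Z_l$ at level $\eta$ and center both parts. This gives $Z_l=Z_l'+Z_l''$ with
\[
\|Z_l'\|\le2\eta,\qquad\E\|Z_l'\|_{S_2}^2\le\E\|Z_l\|_{S_2}^2,\qquad\E\Big\|\sum_lZ_l''\Big\|_{S_2}^2\le NL(\eta).
\]
Realize $G$ as $X_0+\sum_l(G_l'+G_l'')$, where the pairs $(G_l',G_l'')$ are independent and Gaussian with the covariance of $(Z_l',Z_l'')$. By \eqref{eq:wick} and Cauchy--Schwarz,
\[
\E\|Z_l'\|_{S_3}^3+\E\|G_l'\|_{S_3}^3\le C\eta\,\E\|Z_l\|_{S_2}^2 .
\]

Let $\Theta(X)=c+\int\cR_X\,d\rho$ be a mixture as in Definition \ref{def:mix}, and let $\varphi$ have three bounded derivatives. By \eqref{eq:stable}, removing all $Z_l''$ or all $G_l''$ changes $\E\varphi(\Theta)$ by at most $C\sqrt{L(\eta)}$. By \eqref{eq:deriv} and the chain rule, the third derivative of $\varphi\circ\Theta$ in a direction $Z$ is at most $C\|Z\|_{S_3}^3/N$. Replace the $Z_l'$ by the $G_l'$ one at a time. In each Taylor expansion the terms of order at most two have equal expectations. Therefore
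\[
|\E\varphi(\Theta(X))-\E\varphi(\Theta(G))|\le C\big(\eta+\sqrt{L(\eta)}\big).
\]
Let $N\to\infty$ and then $\eta\to0$. By smoothing the test function, the bounded Lipschitz distance between the laws of $\Theta(X)$ and $\Theta(G)$ tends to zero. Now \eqref{eq:mix} gives (a).

Under the hypothesis of (b), \eqref{eq:stable} and \eqref{eq:gauss} give $\sup_D\Var\cR_G(D)\to0$. Taking $\Theta(X)=\cR_X(D)$ above shows that $\cR_X(D)$ concentrates around $\E\cR_G(D)$, uniformly in $D$. This proves (b).

For the converse, apply (a) to the ridge problem with $m=1$, $D_{\rm c}=\alpha I$ and $D_{\rm r}=I$. As in the proof of Corollary \ref{cor:iff}, we get $\E\cR_X(D)-\E\cR_G(D)\to0$. Here
\[
N\cR_X(D)=p+(1-\alpha)\tr(\alpha I+X^\top X)^{-1}.
\]
The functions $x\mapsto(\alpha+x)^{-1}$, $1<\alpha\le2$, span a dense subspace of $C_0[0,\infty)$. So the expected spectral measures of $X^\top X$ and $G^\top G$, normalized by $N$, differ by a sequence tending vaguely to zero. The sixth moment bound then implies $\E\|X\|_{S_4}^4-\E\|G\|_{S_4}^4=o(N)$. By independence, this difference equals $\sum_l(\E\|Z_l\|_{S_4}^4-\E\|G_l\|_{S_4}^4)$, where $G_l=G_l'+G_l''$. By \eqref{eq:wick}, $\sum_l\E\|G_l\|_{S_4}^4=o(N)$. Hence $L(\eta)\le(\eta^2N)^{-1}\sum_l\E\|Z_l\|_{S_4}^4\to0$.
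\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rows}]
We replace the rows by Gaussian rows one at a time. Let $\bX_-$ be the current matrix $\bX$ with row $i$ of the design set to zero. Put
\[
H=D_{\rm c}+\bX_-^\top D_{\rm r}\bX_-,\qquad J=I+\bX_-^\top\bX_-,\qquad U=n^{-1/2}x_i\otimes I_m,
\]
and let $\Gamma=U^\top H^{-1}U$ and $\Gamma'=U^\top H^{-1}JH^{-1}U$. Woodbury's identity gives
\[
N\cR_X(D)=\tr(H^{-1}J)+\tr D_{p+i}^{-1}-\tr\big[(D_{p+i}^{-1}+\Gamma)^{-1}(D_{p+i}^{-2}+\Gamma')\big].
\]
Since $J\preceq2H$, we have $\|H^{-1}\|\le2$ and $\|H^{-1}JH^{-1}\|\le4$. The entries of $\Gamma$ and $\Gamma'$ therefore have the form $x_i^\top Ax_i/n$, with $A$ bounded and independent of $x_i$. They are within $o(1)$ in $L^1$ of their conditional means. These means are bounded positive semidefinite matrices and are the same for a Gaussian row, which also satisfies the hypothesis on quadratic forms. As $\|(D_{p+i}^{-1}+\Gamma)^{-1}\|\le2$, each replacement changes $N\E\cR_X(D)$ by $o(1)$, uniformly in $i$ and $D$.

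Summing over $i$ shows that the expected ridge risks agree asymptotically. By the rank bound in \eqref{eq:stable} and the Efron--Stein inequality, both risks have variance $O(1/N)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ex}]
For Section \ref{ex:cells}, let $W_l$ be the restriction of $W$ to cell $l$, of size $d_l\le d$, and put $Z_l=n^{-1/2}UW_lV$. Then, for some $c>0$,
\[
L(\eta)\le\frac C{nN}\sum_ld_l\,\E\Big[\frac{\|W_l\|_{S_2}^2}{d_l}\,\mathbf 1\Big\{\frac{\|W_l\|_{S_2}^2}{d_l}>\frac{c\eta^2n}{d}\Big\}\Big].
\]
Averages of uniformly integrable variables are uniformly integrable, and $\sum_ld_l=np$. So $L(\eta)\to0$ if $d=o(n)$. The covariance has norm $O(d/n)$, and Theorem \ref{thm:lind}(b) applies.

For Section \ref{ex:local} and symmetric $A$, the variance of $w^\top Aw$ is $2\tr A^2+\sum A_{ij}A_{i'j'}\kappa_{iji'j'}$. The fourth cumulants $\kappa_{iji'j'}$ are bounded and vanish unless the four indices form a connected set. For given $(i,j)$, there are $O(d^2)$ such pairs $(i',j')$. Using $2|A_{ij}A_{i'j'}|\le A_{ij}^2+A_{i'j'}^2$, the variance is $O(d^2p)$ when $\|A\|$ is bounded. Corollary \ref{cor:rows} applies if $d=o(\sqrt n)$.

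For the Toeplitz design, let $Z_l$ consist of one diagonal. Its nonzero singular values equal $|w_l|/\sqrt n$. Thus $L(\eta)\le\E w_0^2\mathbf 1\{|w_0|>\eta\sqrt n\}\to0$, and the covariance has norm at most one.

For the pooling design, take $Z_l=\Delta^{-1/2}(\Pi_l-\mathbf 1\mathbf 1^\top/n)$, which has norm at most $\Delta^{-1/2}$. The matching Gaussian matrix is obtained from one with i.i.d.\ $N(0,1/(n-1))$ entries by centering rows and columns and adding a matrix of rank one. Apply Theorem \ref{thm:lind}(b) and \eqref{eq:stable}.
\end{proof}

\section{Discussion}\label{sec:disc}
For symmetric signals and noise, the universality of separable convex estimators reduces to a linear problem. Any theorem of random matrix theory that determines the traces \eqref{eq:ridge} for an ensemble also identifies its universality class for these estimators. Several questions remain.

First, our constants are independent of the dimension but grow very rapidly as $\eps\to0$, so we obtain no useful rate. Second, we use ridge regressions with several responses even when the estimator has one. We do not know whether one response suffices to compare two deterministic designs.

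Third, we control the estimation error of the Lasso only under Assumption \ref{as:3} or the conditions of Theorem \ref{thm:lasso}(b). Some condition is needed, since duplicated columns make the solution non-unique. We do not know whether a condition on ridge risks suffices at every tuning parameter. Finally, Section \ref{sec:illus} shows that a criterion for fixed signals must involve more than ridge risks, and finding one for arbitrary designs is open.

\appendix
\section{Proof of the Lemmas}

\subsection{Approximation results}
\begin{proof}[Proof of Lemma \ref{lem:input}]
Set $h_a$ to zero if $|h_a|>1/\eta$, and otherwise round each of its entries toward zero to a multiple of $\eta$. The result $h_a^\eta$ is symmetric and takes at most $M=M(\eta,k)$ values. Also, $\sum_a\E|h_a-h_a^\eta|^2\le(k\eta^2+\Lambda\eta)N$.

Partition $(0,\infty)$ into intervals of suitable Gaussian measure, one for each pair of opposite values. This gives an odd step function $\sigma_a$, bounded by $1/\eta$ and with at most $2M+1$ jumps, such that $\sigma_a(g_a)$ has the law of $h_a^\eta$. Drawing $g_a$ from its conditional law, independently over $a$, we can arrange that $\sigma_a(g_a)=h_a^\eta$.

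Let $\chi_a$ be the convolution of $\sigma_a$ with an even smooth density supported in $[-\eta',\eta']$. It differs from $\sigma_a$ only within distance $\eta'$ of a jump. Hence $\E|\chi_a(g_a)-\sigma_a(g_a)|^2\le CM\eta'/\eta^2$. Choose $\eta$ small and then $\eta'$ small.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:weight}]
Use the norm $\sup_ye^{-|y|^{3/2}}(|\phi|+|\nabla\phi|)(y)$. By the Arzel\`a--Ascoli theorem, the odd and even functions in question form totally bounded sets in this norm. It therefore suffices to approximate a single $\phi$.

Multiply $\phi$ by an even smooth cutoff with bounded gradient that equals one on the ball of radius $R$ and vanishes outside the ball of radius $2R$. Extend the result with period $6R$ in each variable. The new function agrees with $\phi$ on the first ball, and it and its gradient are $O(1+R^2)$. So it converges to $\phi$ in our norm as $R\to\infty$. Its Fej\'er means converge to it uniformly, together with their gradients.

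Finally, the Taylor polynomials of $\sin(\omega\cdot y)$ and $\cos(\omega\cdot y)$ converge in our norm, because
\[
|\omega\cdot y|^j/j!\le2^{-j}e^{2|\omega||y|}\le C_\omega2^{-j}e^{|y|^{3/2}}.
\]
Every step preserves parity.
\end{proof}

\subsection{Removing the quadratic penalty}
\begin{proof}[Proof of Lemma \ref{lem:lasso}]
For each $\gamma\ge0$, the function $Y\mapsto V_\gamma$ is the Moreau envelope of an even closed convex function. Its gradient is the residual $w_\gamma$, which is therefore odd and $1$-Lipschitz in $Y$. In particular,
\[
|V_\gamma(Y)-V_\gamma(Y')|\le(\|Y\|+\|Y'\|)\|Y-Y'\|,
\]
uniformly in $\gamma$. By Lemma \ref{lem:input}, at a cost of $\eps N/2$ we may assume that $h_a=\chi_a(g_a)$. The constants below depend on this approximation but not on $\gamma$. Comparing the objectives with their values at zero, we have surely
\[
\|Y\|^2\le CN,\qquad\|b\|_1\le CN,\qquad\gamma\|b_\gamma\|^2\le CN,\qquad\|Xb\|^2\le CN .
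\]

\emph{Step 1: projections of the residuals.} The vector $w=w_0+w_\gamma$ is an odd $C$-Lipschitz function of $g$. For $J\subset[p]$, let $\Pi_J$ be the projection onto the span of the columns of $X$ indexed by $J$. By \eqref{eq:gauss}, $\E\|\Pi_Jw\|^2\le C|J|$. There are at most $(eN/j)^j$ sets of size $j$, and $\sum_{j\le N}(eN/j)^{-j}\le C/N$. Gaussian concentration and a union bound therefore give, with probability at least $1-C/N$,
\begin{equation}\label{eq:proj}
\|\Pi_Jw\|^2\le C|J|\log(eN/|J|)\qquad\text{for all nonempty }J .
\end{equation}
The complementary event contributes at most $C$ to $\E(V_\gamma-V_0)$. Assume \eqref{eq:proj} from now on.

\emph{Step 2: a good truncation level.} For every real $x$, we have $\sum_{l\in\mathbb Z}\min(2^l,2^{-l}x^2)\le4|x|$. Since $\|b\|_1\le CN$, for each large integer $R$ there is $l\in[R,2R]$ with
\[
\sum_j\min(2^l,2^{-l}b_j^2)\le CN/R .
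\]
Let $J=\{j:|b_j|>2^l\}$, and write $b=b_J+b_{J^c}$. Then $|J|\le CN2^{-l}/R$ and $\|b_{J^c}\|^2\le CN2^l/R$. As $l\le2R$, \eqref{eq:proj} yields
\begin{equation}\label{eq:scales}
\|\Pi_Jw\|^2\le CN2^{-l},\qquad
\|Xb_J\|^2\le2\|Xb\|^2+2\Lambda^2\|b_{J^c}\|^2\le CN2^l/R .
\end{equation}

\emph{Step 3: comparison of the values.} The vector $-\gamma b_\gamma$ is a subgradient of $\ell$ at $b_\gamma$. So $V_0\ge\ell(b_\gamma)-\gamma\langle b_\gamma,b-b_\gamma\rangle$, and hence
\[
V_\gamma-V_0\le\gamma\langle b_\gamma,b\rangle .
\]
The optimality conditions also give $\|X^\top w_\gamma-\gamma b_\gamma\|_\infty\le\lambda$ and $\lambda\|b_J\|_1=\langle w_0,Xb_J\rangle$. Therefore, by \eqref{eq:scales},
\[
\gamma\langle b_\gamma,b_J\rangle\le\langle w_\gamma,Xb_J\rangle+\lambda\|b_J\|_1=\langle\Pi_Jw,Xb_J\rangle\le CN/\sqrt R .
\]
For the remaining coordinates,
\[
\gamma\langle b_\gamma,b_{J^c}\rangle\le\gamma\|b_\gamma\|\,\|b_{J^c}\|\le CN\sqrt\gamma\,2^R .
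\]
Choose $R$ large and then $\gamma$ small, so that the sum of these two bounds is at most $\eps N/2$.
\end{proof}

\end{document}
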